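# ORACLE PROPERTIES OF LEAST SQUARES IN ADDITIVE MODELS WITH MONOTONE AND CONVEX COMPONENTS

Claude

*Autonomous unpublished manuscript*

This paper studies least squares estimation of an additive regression function whose components are monotone, convex or concave, with random and dependent covariates. We compare each fitted component with the oracle estimator that knows all the other components. The two are shown to be asymptotically equivalent at a point, for any mixture of shapes. In particular, a convex component keeps its univariate $n^{2/5}$ limit law even when other components are estimable only at rate $n^{1/3}$. Under a polylogarithmic cap on the range of each component, equivalence in total squared error holds for up to $n^{2/3}$ monotone or $n^{4/5}$ convex components, apart from logarithmic factors. These powers cannot be increased. The proofs start from the score identities that a shape-restricted estimator satisfies on each of its pieces.

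## 1. Introduction.

Suppose that a response $Y$ is recorded together with covariates $X=(X^1,\dots,X^d)\in[0,1]^d$, and that
$$Y=\mu+f_1(X^1)+\cdots+f_d(X^d)+\varepsilon .$$
Often each $f_j$ is known to be increasing, decreasing, convex or concave. The model can then be fitted by least squares without smoothing parameters. A natural benchmark for the fitted component $\hat f_j$ is the *oracle estimator* $\tilde f_j$, the univariate fit that one would use if the other components were known. The question is whether $\hat f_j-\tilde f_j$ is negligible compared with the error of $\tilde f_j$. If it is, the univariate distribution theory carries over to the additive model.

Additive isotonic models go back to Bacchetti (1989). Meyer (2013) and Chen and Samworth (2016) treated general shapes, and the latter proved consistency. Han and Wellner (2018) gave risk bounds for a shape-restricted component of an additive model. The closest result to ours is that of Mammen and Yu (2007), who established the oracle property for a fixed number of smooth, strictly increasing components. Cartesian product designs have a special orthogonality structure, discussed in the survey of Guntuboyina and Sen (2018), and Ren (2026) obtained limit laws for additive monotone fits on such lattices. For growing $d$, Gregory, Mammen and Wahl (2021) constructed estimators with an oracle property by smoothing and debiasing. To our knowledge, under a general random design the oracle property of least squares has remained open for convex components, for mixtures of shapes and for growing $d$. We prove it in all three settings.

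Our starting point is an idea of Balakrishnan and Zhao (2009). For panel count data, they showed that the score of the monotone maximum likelihood estimator is orthogonal to every function of the estimator itself. They deduced that suitable functionals converge at rate $n^{1/2}$, although the estimator converges at rate $n^{1/3}$. In an additive model, the systematic effect of one component on another is a conditional expectation, and hence a smooth linear functional. The regression versions of their identity make this effect negligible. What remains is an empirical fluctuation, which we control nearly up to the point where the total number of fitted pieces reaches $n$.

Section 2 defines the estimators, gives the identities and states their consequence for linear functionals. Section 3 contains the main results, and Section 4 illustrates the conditions. All proofs are in Section 5.

## 2. Least squares estimation of the components.

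Let $(X_i,Y_i)$, $i=1,\dots,n$, be independent copies of $(X,Y)$. The dimension and the law may depend on $n$. Write $P$ for expectation, $P_n$ for the sample average, and $\|\cdot\|$, $\|\cdot\|_n$ for the corresponding $L_2$ norms. A function with subscript $j$ is evaluated at $X^j$. We write $u=\sum_ju_j$ and $u_{-j}=u-u_j$.

Let $\mathcal C_j$ be the cone of increasing or of decreasing functions, in which case $s_j=1$, or the cone of convex or of concave functions, in which case $s_j=2$. Monotonicity is meant in the weak sense. Put
$$L=\log n,\qquad m_j=n^{1/(2s_j+1)},\qquad D=\sum_{j=1}^dm_j .$$
We fix the additive constants by $P_nf_j=0$ and set $\eta_i=\varepsilon_i-\bar\varepsilon$, so that $Y-\bar Y=f+\eta$. Centring by $Pf_j=0$ instead changes $f_j$ by $O_p(n^{-1/2})$.

A *least squares estimator* (LSE) $(\hat f_1,\dots,\hat f_d)$ is any minimizer of
$$\Big\|Y-\bar Y-\sum_ju_j\Big\|_n^2\qquad\text{over } u_j\in\mathcal C_j \text{ with } P_nu_j=0. \tag{2.1}$$
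A *capped LSE* minimizes (2.1) subject also to $\max_iu_j(X_i^j)-\min_iu_j(X_i^j)\le L^3$ for every $j$. The oracle $\tilde f_j$ minimizes $\|f_j+\eta-u_j\|_n$ over $\mathcal C_j$, without a cap. All fits are interpolated linearly between design points and are constant outside their range. Set
$$e_j=\tilde f_j-f_j,\qquad g_j=\hat f_j-f_j,\qquad \delta_j=\hat f_j-\tilde f_j .$$

The oracle residuals $r_i=\eta_i-e_j(X_i^j)$ satisfy, for every real function $\varphi$,
$$\sum_ir_i\,\varphi(\tilde f_j(X_i^j))=0\quad(s_j=1),\qquad \sum_ir_i\int_0^{X_i^j}\varphi(\tilde f_j'(t))\,dt=0\quad(s_j=2). \tag{2.2}$$
These are the counterparts of Lemma 1 of Balakrishnan and Zhao (2009). We use them one piece at a time, in the form given in Lemma 1 below.

Let $p_j$ and $p_{jk}$ be the densities of $X^j$ and $(X^j,X^k)$, and let $q_{jk}=p_{jk}/(p_jp_k)-1$. We impose the following conditions, with a constant $K$ that does not depend on $n$.

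A. $E(\varepsilon\mid X)=0$ and $E(e^{|\varepsilon|/K}\mid X)\le K$.

B. For each $j$, $p_j\ge1/K$ on $[0,1]$, and the conditional density of $X^j$ given $X^1,\dots,X^{j-1}$ is at most $K$.

C. $\sum_j\operatorname{Var}(u_j)\le K\operatorname{Var}(\sum_ju_j)$ for all square integrable $u_1,\dots,u_d$.

D. Each $q_{jk}$ is twice continuously differentiable. It and its partial derivatives up to order two are bounded by $b_{jk}=b_{kj}$, where $\max_j\sum_{k\ne j}b_{jk}\le K$.

E. $f_j\in\mathcal C_j$, and both $f_j$ and $f_j^{(s_j-1)}$ are Lipschitz with constant $K$.

Condition E allows components that are constant or linear on all or part of $[0,1]$. Throughout, $a\lesssim b$ means $a\le CL^Cb$ with $C$ depending only on the constants in the assumptions.

THEOREM 2.1. *Suppose that Conditions* A–E *hold and $D\le n$. With probability tending to one, for all $j$ and all $q\in C^2[0,1]$,*
$$\sup|\tilde f_j|\le CL^2,\qquad \|e_j\|^2\lesssim m_j/n,\qquad |P(e_jq)|\lesssim n^{-1/2}\|q\|_{C^2}. \tag{2.3}$$

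These univariate bounds are of a familiar type. The last is a regression form of the lemmas of Marshall (1970) and Dümbgen, Rufibach and Wellner (2007). We prove them because they are needed simultaneously in $j$.

## 3. Oracle properties.

For smooth components whose $s_j$th derivative is bounded away from zero, the oracle's squared error is of order $m_j/n$. The total oracle error is then of order $D/n$. Our first result shows that the distance to the oracle is of smaller order.

THEOREM 3.1. *Suppose that Conditions* A–E *hold. There is a constant $C_0=C_0(K)$ such that, if $D\le n/L^{C_0}$, then with probability tending to one every capped LSE satisfies*
$$\sum_{j=1}^d\|\hat f_j-\tilde f_j\|^2+\Big\|\sum_{j=1}^d(\hat f_j-\tilde f_j)\Big\|_n^2\ \lesssim\ \frac Dn\Big\{\Big(\frac Dn\Big)^{1/2}+n^{-1/20}\Big\}. \tag{3.1}$$
*In particular, for $C_0$ large enough, the left side is $o_p(D/n)$.*

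The second result concerns the ordinary LSE and an individual component. It is stated for an increasing or convex component. The other cases follow by changing the sign of $Y$.

THEOREM 3.2. *Suppose that Conditions* A–E *hold and $d\le n^{1/40}$. With probability tending to one, the following hold.*

(i) *The LSEs and the capped LSEs coincide, and they satisfy*
$$\Big(\sum_j\|\hat f_j-\tilde f_j\|^2\Big)^{1/2}\lesssim d^{7/6}n^{-4/9}.$$

(ii) *Fix $j$, and put $s=s_j$, $h=n^{-1/(2s+1)}$ and $\gamma=n^{-1/2000}$. Suppose that $f_j^{(s)}\ge c_0>0$ almost everywhere on a fixed open interval $U\subset(0,1)$, and let $U'\subset U$ be a fixed compact interval. Then every LSE satisfies*
$$\tilde f_j^{(s-1)}(x-\gamma h)-\gamma h\ \le\ \hat f_j^{(s-1)}(x)\ \le\ \tilde f_j^{(s-1)}(x+\gamma h)+\gamma h,\qquad x\in U', \tag{3.2}$$
*where derivatives are taken from the right. If $s=2$, then also*
$$\sup_{x\in U'}|\hat f_j(x)-\tilde f_j(x)|\le\gamma n^{-2/5}. \tag{3.3}$$

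Let $\mathbb Z$ be the maximizer of $W(t)-t^2$, where $W$ is two-sided Brownian motion. Let $\mathbb H$ be the invelope of $\int_0^tW+t^4$ defined by Groeneboom, Jongbloed and Wellner (2001a).

COROLLARY 3.1. *Suppose that Conditions* A–E *hold and $d\le n^{1/40}$. Let $\varepsilon$ be sub-Gaussian, independent of $X$ and of variance $\sigma^2>0$. Let the law of $(X^j,\varepsilon)$ and, up to centring, $f_j$ be fixed, and let $x_0\in(0,1)$.*

(i) *If $s_j=1$, and $f_j'$ and $p_j$ are continuous and positive at $x_0$, then*
$$n^{1/3}\{\hat f_j(x_0)-f_j(x_0)\}\to_d\{4\sigma^2f_j'(x_0)/p_j(x_0)\}^{1/3}\,\mathbb Z .$$

(ii) *If $s_j=2$, $f_j''$ is continuous and positive at $x_0$, and $X^j$ is uniform, then*
$$n^{2/5}\{\hat f_j(x_0)-f_j(x_0)\}\to_d\{\sigma^4f_j''(x_0)/24\}^{1/5}\,\mathbb H''(0).$$

Uniformity of $X^j$ in (ii) serves only to quote the univariate limit. It is not needed for (3.3).

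REMARK 1. The dimension range in Theorem 3.1 is sharp up to logarithms. Put $\mathcal E=\sum_j\|e_j\|_n^2$. The projection inequalities give $P_n\eta e\ge\mathcal E$ and $\|g\|_n\le\|\eta\|_n$, with or without the cap. Hence
$$\|\eta\|_n\|\delta\|_n\ge P_n\eta(e-g)\ge\mathcal E-\|\eta\|_n^2 .$$
If $\mathcal E\ge4\|\eta\|_n^2$, it follows that $\|\delta\|_n^2\ge2\mathcal E$. The oracle property therefore fails once the total oracle error exceeds a multiple of the noise variance. For strictly shaped components, this happens when $D/n$ is large.

REMARK 2. Some restriction such as the cap is necessary in Theorem 3.1. Take independent covariates, increasing components and $d/\sqrt n\to\infty$. With probability tending to one, some observation is the largest in one coordinate $j$ and the smallest in another coordinate $k$. Raising $\hat f_j$ and lowering $\hat f_k$ at that observation by any common amount, and recentring, gives another LSE. The set of uncapped solutions is then unbounded.

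REMARK 3. The exponents $1/40$ and $1/2000$ have not been optimized. We do not claim that the pointwise result holds for every component over the whole range of Theorem 3.1.

## 4. Illustrative examples.

4.1. *A fixed number of covariates.* Let $X$ have a positive $C^2$ density on $[0,1]^d$. Conditions B and D are immediate. Condition C follows by comparing $P$ with Lebesgue measure, under which the variances add. Thus any smooth positive design density is allowed. If $f_1$ is convex and $f_2,\dots,f_d$ are increasing, then $\hat f_1$ is within $o_p(n^{-2/5})$ of its oracle, although the errors of the other components are typically of the larger order $n^{-1/3}$.

4.2. *Many covariates.* Conditions B–D hold with $K$ independent of $d$ when $X$ consists of independent blocks of bounded size, whose densities are as in Section 4.1 with uniform bounds. They also hold for the stationary Markov chain with transition density $1+a\cos2\pi(x-y)$, $0<|a|<1$, in which no two coordinates are independent. Here $q_{jk}(x,y)=2(a/2)^{|j-k|}\cos2\pi(x-y)$, and Condition C holds with constant 3. In these designs Theorem 3.1 covers $n^{2/3}/L^{C_0}$ monotone or $n^{4/5}/L^{C_0}$ convex components.

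## 5. Proofs.

Throughout, $n$ is large. Univariate arguments are written for increasing or convex functions, since the opposite cones follow by a change of sign. For a function $u$ on an interval $I$, let $V_I(u)$ be its supremum norm plus its total variation. Put $V=V_{[0,1]}$ and $\|u\|_1=\int_0^1|u|$. Summation by parts gives, for any weights $\xi_i$,
$$|P_n\xi u1_I|\le V_I(u)\max_{I'\subset I}|P_n\xi1_{I'}|, \tag{5.1}$$
where the maximum is over intervals.

Condition B gives $p_j\le K$ and $p_{jk}\le K^2$. We work on the event where $\max_i|\eta_i|\le CL$, the design points in each coordinate are more than $n^{-5}$ apart, and, for all $j\ne k$ and all intervals $I,I'$,
$$|(P_n-P)1_I(X^j)|+|P_n\eta1_I(X^j)|\le C\{(|I|L/n)^{1/2}+L/n\}, \tag{5.2}$$
$$|(P_n-P)1_I(X^j)1_{I'}(X^k)|\le C\{(|I||I'|L/n)^{1/2}+L/n\}. \tag{5.3}$$
This event has probability tending to one. For the counts, apply Bernstein's inequality to intervals with endpoints in $n^{-1}\mathbb N$ and use monotonicity. For the errors, apply it conditionally on the design. Only polynomially many sets are involved. In particular,
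$$c|I|-CL/n\le P_n1_I(X^j)\le C(|I|+L/n).$$

### 5.1. Proof of Theorem 2.1.

We begin with four lemmas. Let $x_1<\dots<x_n$ be the design points of one coordinate, with cone $\mathcal C$ of order $s$. Let $\phi$ be the univariate LSE for data $y_i=f(x_i)+\xi_i$, where $f\in\mathcal C$. Put $r=y-\phi$ and
$$R_1(t)=P_nr1\{x\le t\},\qquad R_2(t)=P_nr(t-x)_+ .$$
A *piece* is a maximal interval $J=[x_a,x_b]$ on which $\phi$ is a polynomial of degree less than $s$.

LEMMA 1. (i) *We have $(-1)^sR_s\le0$ and $R_1(1)=R_s(1)=0$. On $(x_1,x_n)$, $R_s=0$ almost everywhere with respect to $d\phi^{(s-1)}$.*

(ii) *One can write $P_n=\sum_J\nu_J$, where $\nu_J$ is carried by the piece $J$ and agrees with $P_n$ in its interior, such that $\int r\psi\,d\nu_J\le0$ for all $\psi\in\mathcal C$. Equality holds for polynomials of degree less than $s$.*

(iii) *Let $\psi^\perp$ be the residual of $\psi$ after projection on these polynomials in $L_2(\nu_J)$. If $\psi_1$ and $\psi_2$ have the shape $\mathcal C$ on $J$, then $\int\psi_1\psi_2^\perp d\nu_J\ge0$.*

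(iv) *For $t\in J$, $|R_s(t)|\le C|J|^{s-1}\max_{I\subset J}|P_n\xi1_I|$. Outside the pieces, $R_s=0$.*

PROOF. Since $\phi$ is a projection on a cone, $P_nr\psi\le0$ for $\psi\in\mathcal C$. Equality holds if $\phi-a\psi\in\mathcal C$ for small $a>0$. Apply this to polynomials of degree less than $s$ and to $\psi_t$, where $\psi_t=-1\{x\le t\}$ if $s=1$ and $\psi_t=(t-x)_+$ if $s=2$. This gives (i).

For $s=1$, let $\nu_J$ be the restriction of $P_n$ to $J$. For $s=2$, $R_2$ attains its maximum $0$ at each interior knot $\tau$, so $R_1(\tau-)\ge0\ge R_1(\tau)$. Split the atom at $\tau$ between the two adjacent pieces so that the residual mass on the left is zero. Since $R_2(\tau)=0$, its first moment is zero too. Taking differences shows that $r$ is orthogonal to linear functions under every $\nu_J$.

In both cases $\psi_t$ is a polynomial on every piece other than the piece $J$ containing $t$. Hence $\int r\psi_t\,d\nu_J=P_nr\psi_t\le0$. The $\psi_t$ and the polynomials generate the cone on the design points, which proves (ii).

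For (iii), $\psi_2^\perp$ has sign pattern $(-,+)$ if $s=1$ and $(+,-,+)$ if $s=2$, possibly with empty parts. Subtract from $\psi_1$ the constant or chord that agrees with it at the points separating these parts, using a supporting line if the two points coincide. The difference has the same sign pattern, and the subtraction does not change the integral.

By (ii) and (iii),
$$0\ge P_nr\psi_t=\int(f+\xi)\psi_t^\perp d\nu_J\ge\int\xi\psi_t^\perp d\nu_J .$$
A least squares slope is an average of chord slopes; we take it to be zero if $\nu_J$ has at most one atom. Hence $V_J(\psi_t^\perp)\le C|J|^{s-1}$. The measure $\nu_J$ is a convex combination of restrictions of $P_n$ to subintervals of $J$, so (5.1) gives (iv). □

LEMMA 2. *Suppose that $M$ bounds $\|y\|_n$ and the absolute averages of $y_1,\dots,y_l$ and of $y_l,\dots,y_n$ for all $l$. Then $\sup|\phi|\le CLM$.*

PROOF. For $s=1$, the extreme values of $\phi$ are such averages. Let $s=2$. Since $\|\phi\|_n\le M$, each fifth of $[0,1]$ contains a design point where $|\phi|\le CM$. Convexity then gives $\phi\ge-CM$.

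Let $[x_1,\tau]$ be the first piece, and put $a_i=(\tau-x_i)_+/(\tau-x_1)$. The identity $R_2(\tau)=0$ and summation by parts give
$$\phi(x_1)\sum a_i^2+\phi(\tau)\sum a_i(1-a_i)=\sum a_iy_i\le M\sum a_i .$$
Comparing the numbers of design points in $[x_1,\tau]$ and in its left half gives $\sum a_i\le CL\sum a_i^2$. Thus $\phi(x_1)\le CLM$. The same holds at $x_n$, and $\phi$ attains its maximum at an endpoint. □

LEMMA 3. *Let $I$ be an interval whose concentric triple $3I$ lies in $[x_1,x_n]$. If $\phi\in\mathcal C_j$ on $3I$ and $u=\phi-f_j$, then*
$$V_I(u)\le C\Big\{\Big(|I|^{-1}\int_{3I}u^2\Big)^{1/2}+|I|^{s_j}\Big\}.$$

PROOF. By Condition E, replacing $f_j$ by its Taylor polynomial of degree $s_j-1$ changes $u$ by a function with $V_{3I}\le C|I|^{s_j}$. We may therefore assume that $u$ is increasing or convex. Every subinterval of $3I$ of length $|I|/3$ contains a point where $|u|\le2(|I|^{-1}\int_{3I}u^2)^{1/2}$. If $u$ is increasing, one such point on each side of $I$ proves the claim. If $u$ is convex, two separated points on each side bound its slopes on $I$, and one point in $I$ then bounds its values. □

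LEMMA 4. *For $j\ne k$ and functions of bounded variation,*
$$|(P_n-P)u_j|\lesssim\{V(u_j)\|u_j\|_1/n\}^{1/2}+V(u_j)/n,$$
$$|(P_n-P)u_jv_k|\lesssim\{V(u_j)V(v_k)\|u_j\|_1\|v_k\|_1/n\}^{1/2}+V(u_j)V(v_k)/n .$$

PROOF. Write $u=\int_0^\infty(1\{u>y\}-1\{u<-y\})\,dy$. Let $\mathcal I(y)$ be the family of component intervals of these two level sets. The coarea inequality gives $\int\#\mathcal I(y)\,dy\le V(u)$. Two applications of the Cauchy–Schwarz inequality then give
$$\int\sum_{I\in\mathcal I(y)}|I|^{1/2}dy\le\{V(u)\|u\|_1\}^{1/2}.$$
Apply (5.2) or (5.3) to the component intervals and integrate. □

In particular, if $V(u_j)\lesssim1$, then
$$|(P_n-P)u_j|\lesssim n^{-1/2},\qquad|(P_n-P)u_j^2|\lesssim n^{-1/2}\|u_j\|+n^{-1}. \tag{5.4}$$

Next we introduce a mesh that becomes finer near the boundary. Put
$$w=n^{-1}(D/d)^{1/2},\qquad \ell_j(x)=\min(1/m_j,\,x,\,1-x).$$
Then $n^{1/10}\le nw\le n^{1/6}$ and $dw\le1$. Since $\ell_j$ is 1-Lipschitz, $[w,1-w]$ can be partitioned into *cells* $I$ with $c\ell_j(x)\le|I|\le\ell_j(x)/4$ for all $x\in3I$. There are at most $C(m_j+L)$ cells. Their triples have bounded overlap and lie within the design range. Define
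$$N_j(u_j)^2=\sum_I|I|V_I(u_j)^2,\qquad N(u)^2=\sum_jN_j(u_j)^2 .$$
Since $m_j^{-2s_j}=m_j/n$, Lemma 3 gives
$$N_j(u_j)^2\le C(\|u_j\|^2+m_j/n)\qquad\text{for }u_j=e_j\text{ or }g_j. \tag{5.5}$$

We can now prove the theorem. Lemma 2 with $M=CL$ gives the first bound in (2.3), and hence $V(e_j)\lesssim1$.

The projection inequality gives $\|e_j\|_n^2\le P_n\eta e_j$. Apply (5.1) and (5.2) on each cell and on the two boundary intervals of length $w$. By the Cauchy–Schwarz inequality,
$$\|e_j\|_n^2\lesssim N_j(e_j)(m_j/n)^{1/2}+(w/n)^{1/2}.$$
The last term is at most $m_j/n$. With (5.4) and (5.5), this yields $\|e_j\|^2\lesssim\|e_j\|(m_j/n)^{1/2}+m_j/n$, which is the second bound.

Finally, $P_ne_jq=P_n\eta q-P_nrq$. By Lemma 1(i), $P_nrq=(-1)^s\int R_sq^{(s)}$, and by Lemma 1(iv), $\sup|R_s|\lesssim n^{-1/2}$. Both $P_n\eta q$ and $(P_n-P)e_jq$ are $\lesssim n^{-1/2}\|q\|_{C^2}$, by (5.1), (5.2) and Lemma 4. This proves the third bound. □

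### 5.2. Proof of Theorem 3.1.

Let $\hat f$ be a capped LSE, and put $\Delta^2=\sum_j\|\delta_j\|^2$. The functions $e_j,g_j,\delta_j$ have $P_n$-mean zero and $V\lesssim1$. By (5.4), their $P$-means are $\lesssim n^{-1/2}$. Condition C therefore gives
$$\Delta^2\lesssim\operatorname{Var}(\delta)+d/n. \tag{5.6}$$

By (2.3), $\tilde f_j$ satisfies the cap. The optimality of $\hat f$ and of $\tilde f_j$ thus gives
$$P_n(\eta-e-\delta)\delta_j\ge0,\qquad P_n(\eta-e_j)\delta_j\le0 .$$
Subtracting and summing over $j$ removes the noise:
$$\|\delta\|_n^2\le-\sum_{j\ne k}P_ne_k\delta_j. \tag{5.7}$$

The population version of the right side is small. Indeed,
$$\operatorname{Cov}(e_k,\delta_j)=\int\delta_j(x)\,P\{e_kq_{jk}(x,\cdot)\}\,p_j(x)\,dx ,$$
so Theorem 2.1 and Condition D give
$$\sum_{j\ne k}|\operatorname{Cov}(e_k,\delta_j)|\lesssim n^{-1/2}\sum_j\|\delta_j\|\le(d/n)^{1/2}\Delta. \tag{5.8}$$

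It remains to compare empirical and population covariances. Let $G(u,v)=\operatorname{Cov}_n(u,v)-\operatorname{Cov}(u,v)$ and $\rho=\{(D+1/w)/n\}^{1/2}$.

LEMMA 5. *With probability tending to one, for all additive $u,v$ with $\max_j\{V(u_j)+V(v_j)\}\lesssim1$,*
$$|G(u,v)|+\sum_j|G(u_j,v_j)|\lesssim\rho N(u)N(v)+(dw)^{1/2}\{N(u)+N(v)\}+dw .$$

PROOF. For each coordinate $j$, each cell $I$, each level $l=0,\dots,\lceil5\log_2n\rceil$ and each of the $2^l$ dyadic subintervals $A$ of $I$, take the feature $|I|^{-1/2}1_A(X^j)$. Collect these features in a vector $\Phi$, whose dimension is polynomial in $n$. Condition D implies
$$\operatorname{Var}\Big(\sum_ju_j\Big)\le(1+K)\sum_j\|u_j\|^2. \tag{5.9}$$
Features of one coordinate and one level have disjoint supports. Hence the covariance matrix $\Sigma$ of $\Phi$ has operator norm at most $CL$.

Let $B_t$ count the coordinates of $X$ within $t$ of $\{0,1\}$. Successive conditioning and Condition B give $Ee^{B_t}\le e^{4Kdt}$. Outside an event of probability $n^{-10}$, we therefore have $B_t\le C(dt+L)$ for all $t=2^lw\le2$, $l\ge0$. On the complement of that event,
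$$|\Phi|^2\le CL\sum_j\frac{1\{w\le X^j\le1-w\}}{\ell_j(X^j)}\le CL\Big(D+\sum_t\frac{B_t}t\Big)\lesssim D+\frac1w .$$
Also $E|\Phi|^2\lesssim D$, and $|\Phi|^2\le n^3$ always.

We use the matrix Bernstein inequality [Tropp (2012), Theorem 1.4]. For independent centred symmetric $p\times p$ matrices with $\|W_i\|\le R$ and $\|\sum EW_i^2\|\le v$, it states that
$$\Pr\Big(\Big\|\sum W_i\Big\|\ge t\Big)\le2p\exp\{-t^2/(2v+2Rt/3)\}.$$
Apply it to the centred outer products of $\Phi_i-E\Phi$, truncated to the event just described. Then $R\lesssim D+1/w$ and $v\lesssim n(D+1/w)$. With probability tending to one no observation is truncated, and truncation changes the expectation by $O(n^{-7})$. By Markov's inequality, $|(P_n-P)\Phi|^2\lesssim D/n$ with probability tending to one. As $\rho\le2$, the empirical covariance matrix satisfies
$$\|\Sigma_n-\Sigma\|\lesssim\rho. \tag{5.10}$$

Now represent $u$ through $\Phi$. Choose a point $x_A$ in each dyadic interval $A$. At the finest level $A$ contains at most one design point, and we choose that point if there is one. Give $A$ the coefficient $|I|^{1/2}\{u_j(x_A)-u_j(x_{A'})\}$, where $A'$ is its parent, and give $I$ the coefficient $|I|^{1/2}u_j(x_I)$. On each level, the squared coefficients in $I$ sum to at most $4|I|V_I(u_j)^2$. By telescoping,
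$$u_j=c_j^T\Phi_j+z_j,\qquad|c_j|^2\le CLN_j(u_j)^2,$$
where $z_j$ vanishes at all design points in $[w,1-w]$ and $\sup|z_j|\lesssim1$.

Moreover, $\|z_j\|^2\lesssim w+n^{-5}$ and $\|z_j\|_n^2\lesssim w$. Hence $\operatorname{Var}(z)\lesssim dw$ by (5.9). Since $dw\le1$, also
$$\|z\|_n^2\lesssim P_nB_w^2\le\max_iB_w(X_i)\,P_nB_w\lesssim dw .$$
Decompose $v$ in the same way. Bound the terms involving only features by (5.10), and all other terms by the Cauchy–Schwarz inequality. The same argument applies to each diagonal block, and summation over $j$ completes the proof. □

By (2.3) and (5.5), $N(e)^2\lesssim D/n$ and $N(\delta)^2\lesssim\Delta^2+D/n$. The right side of (5.7) equals
$$-\operatorname{Cov}_n(e,\delta)+\sum_j\operatorname{Cov}_n(e_j,\delta_j).$$
Apply Lemma 5 to the pairs $(e,\delta)$ and $(\delta,\delta)$, and use (5.6), (5.8) and $w\ge1/n$. This gives
$$\Delta^2+\|\delta\|_n^2\lesssim\rho(\Delta^2+D/n)+(dw)^{1/2}\{\Delta+(D/n)^{1/2}\}+dw .$$
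Here
$$\rho\le(D/n)^{1/2}+(d/D)^{1/4},\qquad dw=(D/n)(d/D)^{1/2},\qquad d/D\le n^{-1/5}.$$
If $C_0$ is large enough, the term $\rho\Delta^2$, with its logarithmic factor, can be absorbed into the left side. Solving the remaining quadratic inequality gives (3.1). □

### 5.3. Proof of Theorem 3.2.

(i) Start with any capped LSE. This time we bound the empirical terms in (5.7) pair by pair, using Lemma 4 and (5.4). We have
$$\sum_j\|\delta_j\|^{1/2}\le d^{3/4}\Delta^{1/2},\qquad\sum_k\|e_k\|^{1/2}\lesssim dn^{-1/6}.$$
Together with (5.6) and (5.8), these give
$$\Delta^2\lesssim n^{-1/2}d^{3/2}\Delta+n^{-2/3}d^{7/4}\Delta^{1/2}+d^2/n .$$
For $d\le n^{1/40}$ it follows that
$$\Delta\lesssim d^{7/6}n^{-4/9}\le n^{-0.415},\qquad\max_k\|g_k\|\lesssim n^{-1/3}. \tag{5.11}$$

The conditional mean of $g_{-j}$ given $X^j=x$ is $\sum_{k\ne j}[Pg_k+P\{g_kq_{jk}(x,\cdot)\}]$. Writing $g_k=e_k+\delta_k$ and using Theorem 2.1, we see that it is $\lesssim dn^{-1/2}+\Delta$. By Lemma 4,
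$$|(P_n-P)g_{-j}1_I(X^j)|\lesssim d\{n^{-1/6}(|I|/n)^{1/2}+1/n\}.$$
Thus, for all $j$ and all intervals $I$,
$$|P_ng_{-j}1_I(X^j)|\le n^{-0.41}|I|+n^{-1/8}(|I|/n)^{1/2}+n^{-0.97}. \tag{5.12}$$

We now show that the cap is inactive. The function $\hat f_j$ is the unique capped univariate fit to $y=f_j+\eta-g_{-j}$. We check the hypothesis of Lemma 2 with $M=CL$. By (5.11) and (5.4), $\|g_{-j}\|_n\le1$. By (5.12), the average of $g_{-j}$ over an end interval of $X^j$ of length at least $n^{-2/3}$ is at most 1 in absolute value.

For shorter end intervals, note that with probability $1-O(d^2n^{-1/6})$ no observation has one coordinate within $n^{-2/3}$ of the boundary and another within $n^{-1/2}$. On $[n^{-1/2},1-n^{-1/2}]$, Lemma 3 and (5.11) give $|g_k|\lesssim n^{-1/12}$. Hence $|g_{-j}|\le1$ at every observation in such a short end interval.

By Lemma 2, the uncapped univariate fit to $y$ has range at most $CL^2<L^3$. It therefore equals $\hat f_j$. So every capped LSE lies strictly inside the cap, and by convexity it is an LSE. If some LSE violated the cap, the segment joining it to a capped LSE would contain a capped LSE on the boundary of the cap. This is impossible, and (i) follows.

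(ii) Drop the subscript $j$ and write $\zeta=g_{-j}$. From now on, $f,\hat f,\tilde f$ and $\delta$ refer to this one component. The functions $\tilde f$ and $\hat f$ are univariate LSEs with errors $\xi=\eta$ and $\xi=\eta-\zeta$. Note that $h^{2s+1}=1/n$ and $(|I|/n)^{1/2}\le h^s(h+|I|)$. Hence (5.2) and (5.12) give
$$|P_n\xi1_I|\lesssim h^s(h+|I|),\qquad|P_n\zeta1_I|\le Cn^{-0.01}h^s(h+|I|). \tag{5.13}$$

The next lemma follows the knot-spacing arguments of Mammen (1991) and Groeneboom, Jongbloed and Wellner (2001b).

LEMMA 6. *Let $\phi$ be $\hat f$ or $\tilde f$. Uniformly on any fixed compact subinterval of $U$,*
$$|R_s|\lesssim h^{2s},\qquad|R_1|\lesssim h^{s+1},\qquad|\phi-f|\lesssim h^s .$$
*If $s=2$, then also $|\phi'-f'|\lesssim h$.*

PROOF. Since $\|\phi-f\|\lesssim n^{-1/3}$ and $f^{(s)}\ge c_0$ on $U$, no piece can contain a subinterval of $U$ of fixed positive length. Every piece $J$ meeting the given compact interval therefore lies in $U$.

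Suppose that $|J|\ge h$, and put $\psi=(x^s)^\perp$. By Lemma 1(ii), $\int(f+\xi)\psi\,d\nu_J\le0$. Lemma 1(iii), applied to $f-c_0x^s/s!$, gives
$$\int f\psi\,d\nu_J\ge c\int\psi^2d\nu_J\ge c'|J|^{2s+1}.$$
For the last inequality, divide $J$ into $3s+1$ equal parts. On one of them the monic polynomial $\psi$ is at least $c|J|^s$ in absolute value, and this part has mass at least $c|J|$.

Since $V_J(\psi)\le C|J|^s$, (5.1) and (5.13) give $|J|^{2s+1}\lesssim|J|^sh^s(h+|J|)$. Thus $|J|\lesssim h$. Lemma 1(iv) now yields $|R_s|\lesssim h^{2s}$.

Take the $s$th difference of $R_s$ with step $h$. It equals $P_nrT$, where $T$ is the indicator of an interval if $s=1$ and a tent of height $h$ if $s=2$. We have $P_nT\ge ch^s$ and $|P_n\xi T|\lesssim h^{2s}$. So a weighted average of $\phi-f$ over the support of $T$ is $\lesssim h^s$ in absolute value. By continuity, every interval of length $sh$ contains a point where $|\phi-f|\lesssim h^s$.

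If $s=1$, monotonicity and Condition E extend this bound to all points. If $s=2$, chords through such points, chosen between $h$ and $5h$ apart, bound $|\phi'-f'|$ and then $|\phi-f|$.

Finally, for $s=2$, the average of $R_1$ over an interval of length $h$ is $\lesssim h^3$, because $R_2'=R_1$. Its oscillation there is $\lesssim h^3$, because $r=\xi-(\phi-f)$. This bounds $R_1$. □

We compare the two fits by a localized integration by parts, related to the uniqueness proof for the invelope in Groeneboom, Jongbloed and Wellner (2001a). Let $x$ lie in a fixed compact subinterval of $U$ that contains $U'$ in its interior. Put $a=n^{1/300}$ and $\lambda=ah$. Choose a smooth $\omega$ with values in $[0,1]$, equal to 1 on $[x-\lambda,x+\lambda]$ and zero outside $[x-2\lambda,x+2\lambda]$, with $|\omega^{(l)}|\le C\lambda^{-l}$ for $l=1,2$. Put $\chi=\omega^4$.

Let $\hat R_l$ and $\tilde R_l$ be the residual processes of the two fits, and put $A_l=\hat R_l-\tilde R_l$. The residuals differ by $-(\delta+\zeta)$. Therefore
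$$P_n\chi\delta^2+P_n\chi\delta\zeta=-\int\chi\delta\,dA_1=\begin{cases}\displaystyle\int\chi A_1\,d\delta+\int\chi'A_1\delta,&s=1,\\[2mm]\displaystyle-\int\chi A_2\,d\delta'+\int(2\chi'A_1+\chi''A_2)\delta,&s=2.\end{cases}$$
By Lemma 1(i), the first integral on the right, with its sign, equals
$$(-1)^s\Big\{\int\chi\tilde R_s\,d\hat f^{(s-1)}+\int\chi\hat R_s\,d\tilde f^{(s-1)}\Big\}\le0 .$$
Let $S=\int\chi\delta^2$. Since $|\chi'|\le C\omega^2/\lambda$ and $|\chi''|\le C\omega^2/\lambda^2$, Lemma 6 and the Cauchy–Schwarz inequality show that the second integral is
$$\lesssim h^{s+1}\lambda^{-1/2}S^{1/2}=(S/na)^{1/2}.$$

Lemma 6 also gives $V(\chi\delta)\lesssim ah^s$, $V(\chi\delta^2)\lesssim ah^{2s}$ and $\|\chi\delta^2\|_1\lesssim\lambda h^{2s}$. By (5.1), (5.13) and Lemma 4,
$$|P_n\chi\delta\zeta|\lesssim a^2n^{-1.01}=\frac1{na},\qquad|(P_n-P)\chi\delta^2|\lesssim\frac{ah^s}n\le\frac1{na}.$$
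Hence $S\lesssim(S/na)^{1/2}+1/(na)$, and so
$$\int_{x-\lambda}^{x+\lambda}\delta^2\lesssim n^{-1-1/300}.$$

Put $\beta=n^{-1/900}$. Each of $[x-\beta h,x]$ and $[x,x+\beta h]$ then contains a point where $|\delta|\lesssim\beta h^s$. If $s=1$, monotonicity gives (3.2). If $s=2$, the bound $|\delta'|\lesssim h$ gives $|\delta(x)|\lesssim\beta h^2$. For large $n$ we thus have $|\delta(x)|\le\gamma^2h^2/2$, which implies (3.3). Comparing difference quotients of the two convex functions over intervals of length $\gamma h$ gives (3.2). □

### 5.4. Proof of Corollary 3.1.

Centring changes the oracle by $O_p(n^{-1/2})$, which does not affect the limits. Under the assumptions of (i), the classical local limit theorem for isotonic regression states that, for each fixed $u$,
$$n^{1/3}\{\tilde f_j(x_0+un^{-1/3})-f_j(x_0)\}\to_d uf_j'(x_0)+\{4\sigma^2f_j'(x_0)/p_j(x_0)\}^{1/3}\mathbb Z$$
[see Brunk (1970) and Groeneboom and Jongbloed (2014)]. By (3.2), for every $u>0$, $\hat f_j(x_0)$ lies between the oracle values at $x_0\pm un^{-1/3}$, up to $o_p(n^{-1/3})$. Letting $u\downarrow0$ proves (i).

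Under the assumptions of (ii), the oracle has the stated limit [Groeneboom, Jongbloed and Wellner (2001b); for random uniform design, Deng, Han and Sen (2023)]. The result follows from (3.3). □
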